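\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\DNE}[1]{{#1}\text{-}\mathrm{DNE}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\DNS}[1]{{#1}\text{-}\mathrm{DNS}}
\newcommand{\BD}[1]{{#1}\text{-}\mathrm{BD}}
\newcommand{\PP}[1]{\DNE{(\Pi_{#1}\lor\Pi_{#1})}}
\newcommand{\PNFT}[3][T]{\mathrm{PNFT}_{#1}(#2,#3)}
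\newcommand{\df}{\mathrm{df}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\sn}{\mathrm{n}}
\newcommand{\vp}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\llr}{\longleftrightarrow}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\leT}{\leq_{\mathrm{T}}}

\title{Prenex normal form theorems in arbitrary extensions of intuitionistic arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Kurahashi derived the prenex normal form theorem for $\E_k$ and $\Sigma_k$ from $\DNE{\Sigma_k}+\DNS{\U_k}$.
They proved a converse for theories between $\ha+\LEM{\Pi_{k-1}}$ and $\pa$, and left open whether $\LEM{\Pi_{k-1}}$ is needed.
We prove the converse for every extension of $\ha$, using normal forms at level $k$ only.
For subtheories of $\pa$, it remains true if the normal forms may be in $\Sigma_{k+1}$, and it is false for $k\geq 2$ if they may be in $\Pi_{k+1}$.
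In fact, there is a theory between $\ha$ and $\pa$ in which every formula has a prenex normal form but $\LEM{\Pi_1}$ is unprovable.
In addition, we decide for each of the five side conditions in their characterization theorems whether it can be omitted.
\end{abstract}

\section{Introduction}
In classical arithmetic $\pa$, the quantifiers of a formula can always be moved to the front.
In intuitionistic arithmetic $\ha$ they cannot, and one may ask how much classical logic a theory must contain in order to have prenex normal forms.
Akama et al.~\cite{ABHK04} introduced the classes $\E_k$ and $\U_k$ of formulas which classical logic brings into the forms $\Sigma_k$ and $\Pi_k$.
Correcting \cite[Theorem 2.7]{ABHK04}, Fujiwara and Kurahashi \cite[Theorem 5.3]{FK21} showed that $\DNE{\Sigma_k}+\DNS{\U_k}$ suffices for the former class and $\PP{k}$ for the latter.

They also proved eight converses, for this theorem and its variants \cite[Table 1]{FK21}.
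Each concerns theories between $\ha+\mathrm{Q}_k$ and $\pa$, and assumes normal forms at all levels up to $k$.
In five of them the side condition $\mathrm{Q}_k$ is non-trivial.
For $\E_k$ it is $\LEM{\Pi_{k-1}}$, and whether it can be omitted was left open \cite[Remark 7.12]{FK21}.
These hypotheses enter through a conservation theorem for $\pa$, which was developed further in \cite{FK23}.
Later work describes the formulas that can be normalized by the usual rules for shifting quantifiers \cite{FK24,FK25}, and separates the principles involved \cite{Nak26}.
To our knowledge, the converses themselves have not been improved.

In this paper, we replace the conservation theorem by a diagonal argument and obtain the following (Theorem \ref{thm:main}):
\begin{quote}
For every extension $T$ of $\ha$ and every $k$, each formula in $\E_k$ is equivalent over $T$ to a formula in $\Sigma_k$ if and only if $T\vdash\DNE{\Sigma_k}+\DNS{\U_k}$.
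\end{quote}
The theory need not be contained in $\pa$, sound, or recursively axiomatized.
We then show that $\U_k$ behaves in the opposite way.

Section \ref{sec:prep} collects the definitions and the known results that we use.
Section \ref{sec:lem} contains the diagonal arguments.
In Section \ref{sec:char}, we prove the theorem above and its analogue for formulas without disjunction, and show that for $T\subseteq\pa$ even normal forms in $\Sigma_{k+1}$ imply the same principles.
In Section \ref{sec:kripke}, we construct a non-classical subtheory of $\pa$ in which every formula in $\E_k$ has a normal form in $\Pi_{k+1}$, for all $k$ (Corollary \ref{cor:T1}).
We also show that the normal form theorems for $\U_2,\U_3,\dots$ are completely independent of each other (Theorem \ref{thm:levels}), and that their characterization fails for theories not contained in $\pa$ (Theorem \ref{thm:two}).
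These results settle four of the five side conditions.
The fifth is settled in Section \ref{sec:real}, which ends with a summary (Table \ref{table}).

\section{Preparation}\label{sec:prep}
We take $\ha$ as in \cite[Section 1.3]{Tro73}, with a symbol for each primitive recursive function.
An \textbf{extension} of $\ha$ is obtained by adding any set of sentences as axioms.
It is \textbf{semi-classical} if it is contained in $\pa$.
The letter $T$ always denotes an extension of $\ha$.
Numbers are identified with numerals, and ``true'' means true in the standard model $\N$.

The prenex classes $\Sigma_k$ and $\Pi_k$ are cumulative, that is, quantifier blocks may be empty.
Up to equivalence in $\ha$, both classes are closed under $\land$ and bounded universal quantification, and $\Sigma_k$ is closed under $\lor$ (cf.~\cite[Lemmata 4.3 and 4.4]{FK21}; for bounded quantifiers, code finitely many witnesses by one number).
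Each block can be contracted to one quantifier, and the matrix can be taken to be prime.
We use these conversions tacitly.
The \textbf{dual} $\vp^\perp$ of a prenex formula $\vp$ is obtained by interchanging $\forall$ and $\exists$ and negating the matrix.

Applying Kleene's normal form theorem to the innermost quantifier, we obtain for each $l\geq0$ a formula $P_l(e,z)\in\Pi_l$ with the following property: for each $\sigma(\ol{x})\in\Sigma_{l+1}$ there is a numeral $d$ such that
\begin{equation}\label{eq:univ}
\ha\vdash\sigma(\ol{x})\lr\exists z\,P_l(\ang{d,\ol{x}},z).
\end{equation}

\begin{definition}
Let $\E_0=\U_0$ be the class of quantifier-free formulas.
The classes $\E_{k+1}$ and $\U_{k+1}$ are the least ones such that:
\begin{itemize}
\item both contain $\E_k\cup\U_k$ and are closed under $\land$ and $\lor$;
\item $\E_{k+1}$ is closed under $\exists$, and $\U_{k+1}$ is closed under $\forall$;
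\item if $\vp\in\U_{k+1}$ and $\psi\in\E_{k+1}$, then $\vp\to\psi\in\E_{k+1}$ and $\psi\to\vp\in\U_{k+1}$.
\end{itemize}
\end{definition}

\begin{remark}
These are the classes $\E_k^+$ and $\U_k^+$ of \cite{FK21} (see \cite[Lemma 4.5]{FK21}).
Up to dummy quantifiers they agree with the non-cumulative classes, so the difference does not affect any statement below.
Note that if $\forall x\,\vp\in\E_{k+1}$ then $\forall x\,\vp\in\U_k$, and if $\exists x\,\vp\in\U_{k+1}$ then $\exists x\,\vp\in\E_k$.
\end{remark}

\begin{definition}
For a class $\Gamma$, the following principles consist of the universal closures of the displayed formulas, where $\vp,\psi\in\Gamma$:
\begin{itemize}
\item $\LEM{\Gamma}$: $\vp\lor\neg\vp$;
\item $\DNE{\Gamma}$: $\neg\neg\vp\to\vp$;
\item $\DNE{(\Gamma\lor\Gamma)}$: $\neg\neg(\vp\lor\psi)\to\vp\lor\psi$;
\item $\DNS{\Gamma}$: $\forall y\,\neg\neg\vp\to\neg\neg\forall y\,\vp$.
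\end{itemize}
For a principle $\mathrm{P}$, the principle $\neg\neg\mathrm{P}$ consists of the double negations of the sentences in $\mathrm{P}$.
\end{definition}

\begin{notation}
As in \cite{FK21}, $\PNFT{\Gamma}{\Delta}$ means that each formula in $\Gamma$ is equivalent over $T$ to a formula in $\Delta$ with the same free variables.
(The condition on variables can always be met by substituting $0$ and adding conjuncts $x=x$.)
We write $\Gamma^{\sn}$ and $\Gamma^{\dn}$ for the classes of negations and of double negations of formulas in $\Gamma$, and $\Gamma^{\df}$ for the class of formulas in $\Gamma$ without $\lor$.
\end{notation}

\begin{lemma}[see \cite{ABHK04} and {\cite[Sections 4--6]{FK21}}]\label{lem:known}
Over $\ha$, the following hold.
\begin{enumerate}
\item\label{k:hier} Each of $\DNE{\Sigma_{k+1}}$ and $\PP{k+1}$ implies $\LEM{\Sigma_k}$, which implies $\LEM{\Pi_k}$ and $\DNE{\Sigma_k}$. The last principle implies $\DNE{\Pi_{k+1}}$.
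\item\label{k:dual} $\DNE{\Sigma_k}$ implies $\neg\vp\lr\vp^\perp$ for $\vp\in\Sigma_{k+1}$, in particular for $\vp\in\Pi_k$.
\item\label{k:nn} If a principle $\mathrm{P}$ implies $\vp$, then $\neg\neg\mathrm{P}$ implies $\neg\neg\vp$.
\item\label{k:dns} For $k\geq1$, $\neg\neg\PP{k}$ implies $\DNS{\U_k}$, which implies $\neg\neg\LEM{\Sigma_{k-1}}$.
\item\label{k:cons} If $\psi$ is prenex and $\pa\vdash\neg\psi$, then $\ha\vdash\neg\psi$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorems 5.3, 5.7, 7.17 and 7.3]{FK21}}]\label{thm:FK}
\leavevmode
\begin{enumerate}
\item\label{f:E} If $T\vdash\DNE{\Sigma_k}+\DNS{\U_k}$, then $\PNFT{\E_k}{\Sigma_k}$.
\item\label{f:U} If $T\vdash\PP{k}$, then $\PNFT{\U_k}{\Pi_k}$.
\item\label{f:df} If $T\vdash\DNE{\Sigma_k}$, then $\PNFT{\E_k^{\df}}{\Sigma_k}$ and $\PNFT{\U_{k+1}^{\df}}{\Pi_{k+1}}$.
\item\label{f:dn} If $T\vdash\DNE{\Sigma_k}+\DNS{\U_{k+1}}$, then $\PNFT{\U_{k+1}^{\dn}}{\Pi_{k+1}}$.
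\item\label{f:conv} If $T$ is semi-classical and $\PNFT{\U_j}{\Pi_j}$ for all $j\leq k$, then $T\vdash\PP{k}$.
\end{enumerate}
\end{theorem}

Finally, for every formula $\vp$, induction on $y$ gives
\begin{equation}\label{eq:finDNS}
\ha\vdash\forall z{<}y\,\neg\neg\vp\to\neg\neg\forall z{<}y\,\vp.
\end{equation}

\section{Basic lemmata}\label{sec:lem}
Let $k\geq1$ in this section.
The diagonal argument will give only a bound on the witness of a doubly negated existential formula.
We first show that such bounds are enough.

\begin{definition}
The principle $\BD{\Sigma_k}$ consists of the universal closures of
\[
\neg\neg\exists y\,\vp\to\exists z\,\neg\neg\exists y{\leq}z\,\vp,
\]
where $\vp\in\Sigma_k$ and $z$ is not free in $\vp$.
\end{definition}

\begin{lemma}\label{lem:BD}
$\ha+\BD{\Sigma_k}\vdash\DNE{\Sigma_k}$.
\end{lemma}
\begin{proof}
Reason in $\ha+\BD{\Sigma_k}$.
Note that $\LEM{\Sigma_j}$ decides every $\pi\in\Pi_j$, and hence, by induction on $z$, it decides $\exists y{\leq}z\,\pi$.

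We derive $\LEM{\Sigma_j}$ for $j<k$ by induction on $j$.
The case $j=0$ holds in $\ha$.
Assume $\LEM{\Sigma_j}$ with $j+2\leq k$, let $\pi(y)\in\Pi_j$, and put
\[
\vp(y):\equiv\pi(y)\lor\neg\exists w\,\pi(w).
\]
By Lemma \ref{lem:known}.\eqref{k:dual}, the second disjunct is equivalent to a formula in $\Pi_{j+1}$, so $\vp$ is equivalent to a formula in $\Sigma_{j+2}\subseteq\Sigma_k$.
Since $\neg\neg\exists y\,\vp(y)$ is intuitionistically valid, $\BD{\Sigma_k}$ gives $z$ such that $\neg\neg\exists y{\leq}z\,\vp(y)$.
If $\exists y{\leq}z\,\pi(y)$, then $\exists w\,\pi(w)$.
If not, then $\neg\neg\neg\exists w\,\pi(w)$, that is, $\neg\exists w\,\pi(w)$.
This proves $\LEM{\Sigma_{j+1}}$.

Now let $\pi\in\Pi_{k-1}$ and assume $\neg\neg\exists y\,\pi$.
By $\BD{\Sigma_k}$, there is $z$ with $\neg\neg\exists y{\leq}z\,\pi$.
By $\LEM{\Sigma_{k-1}}$, we obtain $\exists y{\leq}z\,\pi$.
\end{proof}

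The next proof compares witnesses in the manner of Rosser.
It is related to Myhill's proof that creative sets are complete \cite{Myh55}.

\begin{lemma}\label{lem:diag}
Suppose that $\PNFT{\Sigma_k^{\dn}}{\Sigma_{l+1}}$ and $\PNFT{\Pi_l^{\sn}}{\Sigma_k^{\dn}}$ for some $l\geq0$.
Then $T\vdash\DNE{\Sigma_k}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:BD}, it suffices to derive $\BD{\Sigma_k}$.
Let $\vp(\ol{x},y)\in\Sigma_k$, and put $\pi(e,\ol{x},z):\equiv P_l(\ang{e,e,\ol{x}},z)$.
The second assumption gives $\sigma(e,\ol{x},z)\in\Sigma_k$ such that
\begin{equation}\label{eq:sigma}
T\vdash\neg\pi(e,\ol{x},z)\lr\neg\neg\sigma(e,\ol{x},z).
\end{equation}
The formula
\[
\theta(e,\ol{x}):\equiv\neg\neg\exists y\,\bigl(\vp(\ol{x},y)\land\forall w{<}y\,\sigma(e,\ol{x},w)\bigr)
\]
is in $\Sigma_k^{\dn}$.
By the first assumption and \eqref{eq:univ}, it is equivalent over $T$ to $\exists z\,P_l(\ang{d,e,\ol{x}},z)$ for some numeral $d$.
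Substitute $d$ for $e$, and suppress $d$ and $\ol{x}$ from now on.
Then
\begin{equation}\label{eq:fix}
T\vdash\theta\lr\exists z\,\pi(z).
\end{equation}

Reason in $T$ and assume $\neg\neg\exists y\,\vp(y)$.
We have
\[
\neg\theta
\underset{\eqref{eq:fix}}{\longrightarrow}\forall z\,\neg\pi(z)
\underset{\eqref{eq:sigma}}{\longrightarrow}\forall z\,\neg\neg\sigma(z)
\underset{\eqref{eq:finDNS}}{\longrightarrow}\forall y\,\neg\neg\forall w{<}y\,\sigma(w)
\longrightarrow\theta,
\]
where the last step uses the assumption.
Hence $\neg\neg\theta$.
Since $\theta$ is a negation, $\theta$ follows, and \eqref{eq:fix} gives $z$ with $\pi(z)$.
By \eqref{eq:sigma} we have $\neg\sigma(z)$, so $\forall w{<}y\,\sigma(w)$ implies $y\leq z$.
Thus $\theta$ yields $\neg\neg\exists y{\leq}z\,\vp(y)$.
\end{proof}

\begin{corollary}\label{cor:diag}
If $\PNFT{\Sigma_k^{\dn}}{\Sigma_{k+1}}$ and $T\vdash\neg\neg\DNE{\Sigma_{k-1}}$, then $T\vdash\DNE{\Sigma_k}$.
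\end{corollary}
\begin{proof}
For $\sigma\in\Sigma_{k-1}$, we have
\[
\neg\forall u\,\sigma
\underset{\DNE{\Sigma_{k-1}}}{\llr}\neg\forall u\,\neg\neg\sigma
\llr\neg\neg\exists u\,\neg\sigma
\underset{\DNE{\Sigma_{k-1}}}{\llr}\neg\neg\exists u\,\sigma^\perp .
\]
Both ends are negations, so by Lemma \ref{lem:known}.\eqref{k:nn} their equivalence follows from $\neg\neg\DNE{\Sigma_{k-1}}$.
Hence Lemma \ref{lem:diag} applies with $l=k$.
\end{proof}

\begin{lemma}\label{lem:DNS}
If $\PNFT{\E_k}{\Sigma_{k+1}}$ and $T\vdash\DNE{\Sigma_k}$, then $T\vdash\DNS{\U_k}$.
\end{lemma}
\begin{proof}
Let $\vp(\ol{x},y)\in\U_k$.
Put $\pi(e,\ol{x},z):\equiv P_k(\ang{e,e,\ol{x}},z)$.
By $\DNE{\Sigma_k}$ and Lemma \ref{lem:known}.\eqref{k:dual}, $\forall z{<}y\,\neg\pi(e,\ol{x},z)$ is equivalent over $T$ to some $\kappa(e,\ol{x},y)\in\Sigma_k$.
Then
\[
\theta(e,\ol{x}):\equiv\neg\forall y\,\bigl(\kappa(e,\ol{x},y)\to\vp(\ol{x},y)\bigr)
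\]
is in $\E_k$.
As in Lemma \ref{lem:diag}, after substituting a suitable numeral for $e$, we have $T\vdash\theta\lr\exists z\,\pi(z)$.

Reason in $T$ and assume $\forall y\,\neg\neg\vp(y)$.
Suppose $\pi(z)$.
Then $\theta$ holds, and $\kappa(y)$ implies $y\leq z$.
But \eqref{eq:finDNS} gives $\neg\neg\forall y{\leq}z\,\vp(y)$, and hence $\neg\theta$, a contradiction.
Thus $\neg\exists z\,\pi(z)$.
It follows that $\neg\theta$ and $\forall y\,\kappa(y)$, which together give $\neg\neg\forall y\,\vp(y)$.
\end{proof}

\section{Characterizations}\label{sec:char}
The following is our main theorem.
We omit the trivial case $k=0$.

\begin{theorem}\label{thm:main}
Let $T$ be any extension of $\ha$ and let $k\geq1$.
The following are pairwise equivalent:
\begin{enumerate}
\item\label{m:1} $T\vdash\DNE{\Sigma_k}+\DNS{\U_k}$;
\item\label{m:2} $\PNFT{\E_k}{\Sigma_k}$;
\item\label{m:3} $\PNFT{\E_j}{\Sigma_{j+1}}$ for all $j\leq k$.
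\end{enumerate}
If $T$ is semi-classical, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
\item\label{m:4} $\PNFT{\E_k}{\Sigma_{k+1}}$.
\end{enumerate}
The same assertions hold when each $\E_j$ is replaced by $\E_j^{\df}$ and $\DNS{\U_k}$ is deleted.
\end{theorem}
\begin{proof}
In both versions, \eqref{m:1} implies the other items by Theorem \ref{thm:FK}.
For the converses, by Lemma \ref{lem:DNS}, it suffices to derive $T\vdash\DNE{\Sigma_k}$ from the disjunction-free version of each item.
Since matrices can be taken to be prime, we may regard $\Sigma_k^{\dn}$ and $\Pi_{k-1}^{\sn}$ as subclasses of $\E_k^{\df}$.

Assume \eqref{m:2}.
Then $\PNFT{\Sigma_k^{\dn}}{\Sigma_k}$.
For $\pi\in\Pi_{k-1}$, there is $\sigma\in\Sigma_k$ with $T\vdash\neg\pi\lr\sigma$, and hence $T\vdash\neg\pi\lr\neg\neg\sigma$.
So Lemma \ref{lem:diag} applies with $l=k-1$.

Assume \eqref{m:3}.
Since $\ha\vdash\DNE{\Sigma_0}$, Corollary \ref{cor:diag} gives $T\vdash\DNE{\Sigma_j}$ for all $j\leq k$ by induction on $j$.

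Assume \eqref{m:4}, with $T$ semi-classical.
Let $\xi$ be an instance of $\DNE{\Sigma_{k-1}}$, written without $\lor$.
Then $\neg\xi\in\E_k^{\df}$, so $T\vdash\neg\xi\lr\psi$ for some prenex $\psi$.
As $T\subseteq\pa$, we have $\pa\vdash\neg\psi$.
By Lemma \ref{lem:known}.\eqref{k:cons}, $\ha\vdash\neg\psi$, and hence $T\vdash\neg\neg\xi$.
So Corollary \ref{cor:diag} applies.
\end{proof}

Theorem \ref{thm:main} strengthens \cite[Theorems 7.11 and 7.16.(1)]{FK21}.
Likewise, the next result strengthens \cite[Corollary 7.14]{FK21}.

\begin{corollary}
An extension $T$ of $\ha$ proves $\DNE{\Sigma_k}+\PP{k}$ if and only if both $\PNFT{\E_k}{\Sigma_k}$ and $\PNFT{\U_k}{\Pi_k}$ hold.
\end{corollary}
\begin{proof}
The ``only if'' direction follows from Theorem \ref{thm:FK} and Lemma \ref{lem:known}.\eqref{k:dns}.
Conversely, Theorem \ref{thm:main} gives $\DNE{\Sigma_k}$, and hence $\DNE{\Pi_k}$.
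A disjunction of two formulas in $\Pi_k$ lies in $\U_k$, so it is equivalent over $T$ to a formula in $\Pi_k$.
Thus $T\vdash\PP{k}$.
\end{proof}

The principle $\DNS{\U_k}$ in Theorem \ref{thm:main} can be replaced by one which mentions only prenex classes.
This answers the question in \cite[Remark 5.5]{FK21}.

\begin{proposition}
For $k\geq1$, $\DNS{\U_k}$ and $\neg\neg\PP{k}$ are equivalent over $\ha$.
\end{proposition}
\begin{proof}
One direction is in Lemma \ref{lem:known}.\eqref{k:dns}.
For the other, let $\xi$ be the instance of $\PP{k}$ for $\pi_i\equiv\forall u\,\sigma_i(u)$, where $\sigma_1,\sigma_2\in\Sigma_{k-1}$ have a single parameter $x$.
Put
\[
\lambda_1:\equiv\forall u\,\bigl(\forall v{<}u\,\sigma_2(v)\to\sigma_1(u)\bigr),\qquad
\lambda_2:\equiv\forall v\,\bigl(\forall u{\leq}v\,\sigma_1(u)\to\sigma_2(v)\bigr).
\]
Assume $\LEM{\Sigma_{k-1}}$ for the moment.
The formulas in parentheses are decidable, and counterexamples $u$ to $\lambda_1$ and $v$ to $\lambda_2$ would satisfy $u\leq v<u$.
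Hence $\forall x\,\neg\neg(\lambda_1\lor\lambda_2)$, and $\DNS{\U_k}$ gives $\neg\neg\forall x\,(\lambda_1\lor\lambda_2)$.
Now $\lambda_1$ implies $\pi_2\to\pi_1$, and $\lambda_2$ implies $\pi_1\to\pi_2$.
In either case, $\DNE{\Pi_k}$ gives $\neg\neg(\pi_1\lor\pi_2)\to\pi_1\lor\pi_2$.
Thus we obtain $\neg\neg\xi$.
As this conclusion is a negation, it already follows from $\DNS{\U_k}+\neg\neg\LEM{\Sigma_{k-1}}$, and hence from $\DNS{\U_k}$ by Lemma \ref{lem:known}.\eqref{k:dns}.
\end{proof}

\section{Counterexamples by Kripke models}\label{sec:kripke}
The normal forms in this section are not obtained by shifting quantifiers.
They describe where a given formula is forced in a finite Kripke model.

Fix $n\geq1$.
We write $Z'$ for the Turing jump of $Z$, and $0^{(j)}$ for the $j$-th jump of the empty set.
By the low basis theorem \cite{JS72}, a consistent classical theory whose axioms are computable in $0^{(j)}$ has a model $N$ such that
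\[
(\Th(N)\oplus0^{(j)})'\leT0^{(j+1)}.
\]
We call such a model \textbf{$j$-low}.
The first lemma uses self-reference of the kind familiar from partially conservative sentences \cite{Gua79}.

\begin{lemma}\label{lem:rho}
There are a false sentence $\rho\in\Sigma_n$ and a consistent theory $V\supseteq\pa+\rho$, with axioms computable in $0^{(n)}$, such that:
\begin{enumerate}
\item $V$ contains all true sentences in $\Sigma_n$;
\item for each $\pi(\ol{x})\in\Pi_n$, there is $\pi^*(\ol{x})\in\Pi_n$ such that $\pa+\neg\rho\vdash\pi\lr\pi^*$, and $V\vdash\pi^*(\ol{a})$ whenever $\pi(\ol{a})$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\tau$ for $P_{n-1}$.
By the fixed point lemma, there is a formula $\rho_0(u)$ which, provably in $\pa$, says that $u$ codes numbers $d,c,p$ and a finite set $F$ such that:
\begin{itemize}
\item[(i)] $\tau(d,c)$;
\item[(ii)] $\neg\tau(e,z)$ for all $e\in F$ and $z<u$;
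\item[(iii)] $p$ is a proof in $\pa$ of the negation of
\begin{equation}\label{eq:refuted}
\exists z\,\tau(d,z)\land\exists v\,\rho_0(v)\land\bigwedge_{e\in F}\nu(e),
\end{equation}
where $\nu(e):\equiv\forall z\,\bigl(\tau(e,z)\to\exists v{\leq}z\,\rho_0(v)\bigr)$.
\end{itemize}
These conditions are built from formulas in $\Pi_{n-1}$ by connectives and bounded quantifiers.
Hence, over $\pa$, $\exists v\,\rho_0(v)$ is equivalent to a sentence $\rho\in\Sigma_n$, and $\nu$ is equivalent to a formula in $\Pi_n$.

Suppose that $\rho_0(u)$ is true.
By (ii), if $e\in F$ and $\tau(e,z)$ then $u\leq z$, so $\nu(e)$ is true.
Together with (i), this shows that \eqref{eq:refuted} is true, contrary to (iii) and the soundness of $\pa$.
Thus $\rho$ is false.

Let $V$ be $\pa+\rho$ together with the true sentences in $\Sigma_n$ and the sentences $\nu(e)$ for which $\forall z\,\neg\tau(e,z)$ is true.
Suppose that $V$ is inconsistent.
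A finite conjunction of true sentences in $\Sigma_n$ is equivalent to some $\exists z\,\tau(d,z)$, which has a witness $c$.
So there are $d,c,p,F$ satisfying (i) and (iii) such that $\forall z\,\neg\tau(e,z)$ for all $e\in F$.
Their code satisfies $\rho_0$, which is impossible.

Finally, by \eqref{eq:univ}, each $\pi(\ol{x})\in\Pi_n$ is equivalent over $\pa$ to some $\forall z\,\neg\tau(\ang{d,\ol{x}},z)$.
Let $\pi^*$ be a $\Pi_n$ form of $\nu(\ang{d,\ol{x}})$.
\end{proof}

\begin{definition}
Let $N$ be a model of $\pa+\rho$ satisfying all true sentences in $\Sigma_n$.
The Kripke model $K^-(N)$ has a root carrying $\N$ and one leaf carrying $N$.
The model $K^+(N)$ has, in addition, a second leaf carrying $\N$.
A sentence is \textbf{forced} if it is forced at the root.
For a formula $\vp(\ol{x})$, let $\|\vp\|$ be the set of tuples $\ol{a}$ in $\N$ such that $\vp(\ol{a})$ is forced.
\end{definition}

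Both models force $\ha$, since the root is standard and the leaves satisfy $\pa$.
This is Smory\'nski's construction \cite{Smo73}.
Note that $\forall\ol{x}\,(\vp\to\psi)$ is forced if and only if it holds in the leaves and $\|\vp\|\subseteq\|\psi\|$.

\begin{lemma}\label{lem:low}
\leavevmode
\begin{enumerate}
\item In both models, a sentence in $\Sigma_n$ is forced if and only if it is true, and a sentence in $\Pi_n$ is forced if and only if it holds in $N$.
\item Both models force $\PP{n}$, and $\DNS{\U_k}$ for all $k$.
\item $K^+(N)$ forces $\DNE{\Sigma_n}$ but not $\LEM{\Pi_n}$, and $K^-(N)$ does not force $\DNE{\Sigma_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The structures $\N$ and $N$ agree on the sentences in $\Sigma_{n-1}\cup\Pi_{n-1}$.
By induction on the prefix, such a sentence is forced if and only if it is true.
The claim for $\Sigma_n$ follows.
It also follows that a sentence in $\Pi_n$ is forced if and only if it holds in both $N$ and $\N$, and here the former implies the latter.

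(2): Let $\pi_1,\pi_2\in\Pi_n$.
If $\neg\neg(\pi_1\lor\pi_2)$ is forced, then $N$ satisfies some $\pi_i$, which is forced by (1).
If $\forall y\,\neg\neg\vp$ is forced, then $\forall y\,\vp$ holds in each leaf, so $\neg\neg\forall y\,\vp$ is forced.

(3): If $\sigma\in\Sigma_n$ and $K^+(N)$ forces $\neg\neg\sigma$, then $\sigma$ holds in the leaf $\N$, so it is forced by (1).
The two leaves disagree on $\rho^\perp$, so $\rho^\perp\lor\neg\rho^\perp$ is not forced.
The model $K^-(N)$ forces $\neg\neg\rho$ but not $\rho$.
\end{proof}

\begin{lemma}\label{lem:complexity}
Let $j=n$ in the case of $K^+(N)$, and $j=n-1$ in the case of $K^-(N)$.
If $N$ is $j$-low, $k\geq j+2$ and $\vp\in\U_k$, then $\|\vp\|$ is definable in $\N$ by a formula in $\Pi_k$.
\end{lemma}
\begin{proof}
Put $Z=\Th(N)\oplus0^{(j)}$.
By Lemmata \ref{lem:low} and \ref{lem:known}.\eqref{k:hier}, the model forces $\DNE{\Sigma_j}$, $\DNS{\U_j}$ and $\PP{j}$.
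So each $\psi\in\E_j\cup\U_j$ is equivalent in the model to a formula in $\Sigma_j\cup\Pi_j$ by Theorem \ref{thm:FK}, and $\|\psi\|\leT Z$ by Lemma \ref{lem:low}.(1).

We claim that, for $m\geq1$, the set $\|\psi\|$ is $\Sigma_m^Z$ if $\psi\in\E_{j+m}$, and $\Pi_m^Z$ if $\psi\in\U_{j+m}$.
Let $L(\psi)$ be the set of standard tuples satisfying $\psi$ in every leaf.
This set has the claimed complexity, because $Z$ computes $\Th(N)$ and $0^{(j)}$.
The claim now follows by induction on the generation of the classes.
Indeed, $\land$, $\lor$ and $\exists$ correspond to intersection, union and projection, while
\begin{align*}
\ol{a}\in\|\psi\to\chi\|&\iff\ol{a}\in L(\psi\to\chi)\text{ and }(\ol{a}\notin\|\psi\|\text{ or }\ol{a}\in\|\chi\|),\\
\ol{a}\in\|\forall y\,\psi\|&\iff\ol{a}\in L(\forall y\,\psi)\text{ and }(\ol{a},b)\in\|\psi\|\text{ for all }b.
\end{align*}
For $m=k-j\geq2$, a $\Pi_m^Z$ set is $\Pi_{m-1}^{Z'}$.
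Since $Z'\leT0^{(j+1)}$, it is $\Pi_k$.
\end{proof}

The next lemma expresses truth in $N$ and in $\N$ by forcing.
The operation $\flat$ is a variant of Friedman's translation \cite{Fri78}.
Lemma \ref{lem:rho} ensures that it does not add a quantifier.

\begin{lemma}\label{lem:trans}
In both models, the following hold for $k>n$.
\begin{enumerate}
\item For $\psi\in\Pi_k$, there is $\psi^\sharp\in\Pi_k$ such that $\pa\vdash\psi^\sharp\lr(\rho\to\psi)$, and $\psi^\sharp(\ol{a})$ is forced if and only if $N\models\psi(\ol{a})$.
\item Suppose $N\models V$. For $\psi$ in $\Sigma_k$ or $\Pi_k$, there is $\psi^\flat$ in the same class such that $\pa\vdash\psi^\flat\lr\rho\lor\psi$, and $\psi^\flat(\ol{a})$ is forced if and only if $\psi(\ol{a})$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Write $\rho^\perp\equiv\forall u\,\sigma(u)$ and $\psi\equiv\forall y\,\psi_0$, where $\sigma\in\Sigma_{n-1}$ and $\psi_0\in\Sigma_{k-1}$.
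Put $\psi^\sharp:\equiv\forall u\,\forall y\,(\sigma(u)\lor\psi_0)$.
For each number $b$, the sentence $\sigma(b)$ is true, hence forced.
So $\psi^\sharp(\ol{a})$ is forced if and only if it holds in the leaves, that is, $N\models\psi(\ol{a})$.

(2): Write $\psi\equiv Q_1y_1\cdots Q_{k-n}y_{k-n}\,\psi_0$ with alternating quantifiers, where either $Q_{k-n}$ is $\forall$ and $\psi_0\in\Sigma_n$, or $Q_{k-n}$ is $\exists$ and $\psi_0\in\Pi_n$.
To obtain $\psi^\flat$, replace $\psi_0$ by $\rho\lor\psi_0\in\Sigma_n$ in the first case, and by $\rho\lor\psi_0^*\in\Sigma_{n+1}$ in the second.
This preserves the class of $\psi$, and the equivalence in $\pa$ is clear.

Since $\rho$ is not forced, an instance of the new subformula is forced if and only if the corresponding instance of $\psi_0$ is true.
In the first case, this is Lemma \ref{lem:low}.(1).
In the second case, if $\psi_0$ is true, then $N\models\psi_0^*$, so $\psi_0^*$ is forced.
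Conversely, if $\psi_0^*$ is forced, then it is true, and so is $\psi_0$ because $\rho$ is false.
This equivalence is preserved when the quantifiers $Q_i$ are added one at a time.
For a universal quantifier, the additional requirement at the leaf $N$ is met since $N\models\rho$, and at a leaf $\N$ since the formula there is equivalent to the original one.
\end{proof}

\begin{definition}
Let $N_n$ be an $n$-low model of $V$, and let $K_n=K^+(N_n)$.
Let $T_n$ be the set of sentences which are provable in $\pa$ and forced in $K_n$.
It is a deductively closed semi-classical theory.
\end{definition}

\begin{theorem}\label{thm:Tn}
The theory $T_n$ does not prove $\LEM{\Pi_n}$, and:
\begin{enumerate}
\item $\PNFT[T_n]{\U_k}{\Pi_k}$ holds if and only if $k\neq n+1$;
\item $\PNFT[T_n]{\U_k^{\df}}{\Pi_k}$ and $\PNFT[T_n]{\U_k^{\dn}}{\Pi_k}$ hold for all $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
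By Lemma \ref{lem:low}, $T_n$ proves $\DNE{\Sigma_n}$, $\PP{n}$ and $\DNS{\U_{n+1}}$, but not $\LEM{\Pi_n}$.
Hence Theorem \ref{thm:FK}.\eqref{f:U} gives the normal forms in (1) for $k\leq n$.
By Theorem \ref{thm:FK}.\eqref{f:conv} and Lemma \ref{lem:known}.\eqref{k:hier}, they cannot also exist for $k=n+1$.

Let $k\geq n+2$ and $\vp(\ol{x})\in\U_k$.
Take $\psi\in\Pi_k$ equivalent to $\vp$ over $\pa$.
By Lemma \ref{lem:complexity}, $\|\vp\|$ is defined in $\N$ by a formula $\forall y\,\chi(\ol{x},y)$ with $\chi\in\Sigma_{k-1}$.
The sentence $\delta:\equiv\rho\lor\rho^\perp$ is in $\Sigma_{n+1}\subseteq\Sigma_{k-1}$.
It is provable in $\pa$ and is not forced.
Put
\[
\vp':\equiv\psi^\flat\land\psi^\sharp\land\forall y\,(\delta\lor\chi^\flat)\in\Pi_k .
\]
In $\pa$, the last conjunct is provable, and so
\[
\vp'\llr(\rho\lor\psi)\land(\rho\to\psi)\llr\psi\llr\vp .
\]
In particular, the leaves satisfy both the last conjunct and $\vp\lr\vp'$.
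By Lemma \ref{lem:trans}, $\vp'(\ol{a})$ is therefore forced if and only if
\[
\N\models\vp(\ol{a}),\qquad N_n\models\vp(\ol{a})\qquad\text{and}\qquad\N\models\forall y\,\chi(\ol{a},y).
\]
The third condition says that $\vp(\ol{a})$ is forced, and it implies the first two by persistence.
Thus $\|\vp'\|=\|\vp\|$, and $T_n\vdash\vp\lr\vp'$.

Item (2) follows from (1) for $k\neq n+1$, and from Theorem \ref{thm:FK}.\eqref{f:df} and \eqref{f:dn} for $k=n+1$.
\end{proof}

\begin{corollary}\label{cor:T1}
The semi-classical theory $T_1$ satisfies $\PNFT[T_1]{\E_k}{\Pi_{k+1}}$ for all $k$.
In particular, every formula has a prenex normal form over $T_1$.
However, $T_1$ proves neither $\LEM{\Pi_1}$ nor $\DNE{\Sigma_2}$.
\end{corollary}
\begin{proof}
For $k\neq1$, use $\E_k\subseteq\U_{k+1}$.
For $k=1$, use Theorem \ref{thm:FK}.\eqref{f:E}.
The last assertion follows from Theorem \ref{thm:Tn} and Lemma \ref{lem:known}.\eqref{k:hier}.
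\end{proof}

\begin{remark}\label{rem:sharp}
For $k\geq2$, Corollary \ref{cor:T1} shows that $\Sigma_{k+1}$ in Theorem \ref{thm:main}.\eqref{m:4} cannot be replaced by $\Pi_{k+1}$, nor by any higher prenex class.
For $k\geq3$, we have $T_1\nvdash\DNE{\Sigma_{k-1}}$.
So Theorem \ref{thm:Tn}.(2) shows that $\LEM{\Pi_{k-2}}$ cannot be omitted from the characterizations for $\U_k^{\df}$ and $\U_k^{\dn}$ in \cite[Theorems 7.16.(2) and 7.17]{FK21}.
\end{remark}

By Theorem \ref{thm:main}, the normal form theorem for $\E_k$ implies those at all lower levels.
For $\U_k$, there is no relation at all among the levels $k\geq2$.

\begin{theorem}\label{thm:levels}
For every set $X\subseteq\{2,3,\dots\}$, there is a semi-classical theory $T$ such that, for all $k\geq2$, $\PNFT{\U_k}{\Pi_k}$ holds if and only if $k\in X$.
\end{theorem}
\begin{proof}
Let $T$ consist of the sentences provable in $\pa$ and forced in $K_n$ for all $n\geq1$ with $n+1\notin X$.
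If $k\geq2$ and $k\notin X$, then $T\subseteq T_{k-1}$, so $\PNFT{\U_k}{\Pi_k}$ fails by Theorem \ref{thm:Tn}.

Let $k\in X$ and $\vp\in\U_k$.
If $n\geq k$, then a sentence in $\U_k$ is forced in $K_n$ exactly when it holds in $N_n$, by Lemma \ref{lem:low} and Theorem \ref{thm:FK}.\eqref{f:U}.
So any formula in $\Pi_k$ equivalent to $\vp$ over $\pa$ is also equivalent to it in these models.
It remains to treat simultaneously the models $K_n$ with $n$ in the finite set
\[
Y=\{n\mid 1\leq n\leq k-2,\ n+1\notin X\},
\]
which we may assume to be non-empty.
We write $\rho_n$ and $\flat_n$ for the objects belonging to $K_n$.

For distinct $n,m\in Y$, put
\[
\gamma_{n,m}:\equiv
\begin{cases}
\rho_m\lor\rho_m^\perp&\text{if }m<n,\\
\rho_m\lor(\rho_m^\perp)^{\flat_n}&\text{if }m>n.
\end{cases}
\]
This sentence is in $\Sigma_{m+1}\subseteq\Sigma_{k-1}$ and is provable in $\pa$.
It is forced in $K_n$, by Lemma \ref{lem:low}.(1) if $m<n$ and by Lemma \ref{lem:trans}.(2) if $m>n$.
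It is not forced in $K_m$, since the first disjunct fails in $\N$ and the second in $N_m$.
Here we use that $N_m\models\neg\rho_n$ if $m>n$.
Hence $\gamma_n:\equiv\bigwedge_{m\in Y\setminus\{n\}}\gamma_{n,m}$ is provable in $\pa$, and for $m\in Y$ it is forced in $K_m$ if and only if $m=n$.

For $n\in Y$, Theorem \ref{thm:Tn} gives $\sigma_n\in\Sigma_{k-1}$ with $T_n\vdash\vp\lr\forall y_n\,\sigma_n(y_n)$, where we choose distinct variables $y_n$.
Put
\[
\vp':\equiv\forall\ol{y}\,\bigvee_{n\in Y}\bigl(\gamma_n\land\sigma_n(y_n)\bigr)\in\Pi_k .
\]
Over $\pa$, this is equivalent to $\bigvee_{n\in Y}\forall y_n\,\sigma_n$, hence to $\vp$.
At the root of $K_n$, only the $n$-th disjunct can be forced, so $\|\vp'\|=\|\forall y_n\,\sigma_n\|=\|\vp\|$.
Thus $T\vdash\vp\lr\vp'$.
\end{proof}

Finally, again in contrast with Theorem \ref{thm:main}, the assumption $T\subseteq\pa$ is necessary in Theorem \ref{thm:FK}.\eqref{f:conv}.

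\begin{theorem}\label{thm:two}
For each $k\geq2$, there is an extension $T$ of $\ha$ such that $\PNFT{\U_j}{\Pi_j}$ for all $j\leq k$, but $T\nvdash\DNE{\Sigma_{k-1}}$, and hence $T\nvdash\PP{k}$.
\end{theorem}
\begin{proof}
Put $n=k-1$.
The theory $\pa+\rho$ together with the true sentences in $\Pi_{n-1}$ is contained in $V$, and it proves all true sentences in $\Sigma_n$.
It has an $(n-1)$-low model $N$.
Let $T$ be the set of sentences forced in $K^-(N)$.
By Lemma \ref{lem:low} and Theorem \ref{thm:FK}.\eqref{f:U}, only the normal forms at level $k$ remain to be found.

Let $\vp\in\U_k$ be equivalent over $\pa$ to $\psi\in\Pi_k$.
By Lemma \ref{lem:complexity}, $\|\vp\|$ is defined in $\N$ by some $\forall y\,\chi$ with $\chi\in\Sigma_n$.
Put $\vp':\equiv\psi^\sharp\land\forall y\,(\rho\lor\chi)\in\Pi_k$.
Since $N\models\rho$, the leaf satisfies $\vp\lr\vp'$.
Moreover, $\vp'(\ol{a})$ is forced if and only if $N\models\vp(\ol{a})$ and $\ol{a}\in\|\vp\|$.
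By persistence, $\|\vp'\|=\|\vp\|$.
\end{proof}

\section{A counterexample by realizability}\label{sec:real}
The remaining side condition occurs in \cite[Theorem 7.18]{FK21}.
That theorem says that a semi-classical theory $T$ containing $\neg\neg\LEM{\Pi_{k-2}}$ proves $\neg\neg\DNE{\Sigma_{k-1}}$ if and only if $\PNFT{(\U_j^{\dn})^{\df}}{\Pi_j^{\dn}}$ for all $j\leq k$.
Finite Kripke models force both of these principles, so another method is required.
We modify Kleene's function realizability \cite{KV65} by discarding a universal statement unless it has a realizer in a given Turing ideal.
The use of a distinguished class of realizers is familiar from relative realizability \cite{KV65,ABS02}.

Let $\BB=\N^{\N}$, with Kleene's partial application $f\cdot g$ and a computable pairing $\ang{f,g}$.
Numbers are identified with constant functions.
Recall that $f\cdot g\leT f\oplus g$ when it is defined.
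For a functional $F$ partial computable in $Z$, one finds uniformly an element $\Lambda g.F(g)\leT Z$ whose application to $g$ gives $F(g)$ whenever $F(g)$ is total.
An \textbf{ideal} is a non-empty subset of $\BB$ closed under $\oplus$ and downward closed under $\leT$.

\begin{definition}
For an ideal $I$ and a sentence $\vp$, define $[\vp]_I\subseteq\BB$ as follows:
\begin{itemize}
\item for prime $\vp$, $[\vp]_I$ is $\BB$ if $\vp$ is true, and $\emptyset$ otherwise;
\item $[\vp\land\psi]_I=\{\ang{f,g}\mid f\in[\vp]_I,\ g\in[\psi]_I\}$;
\item $[\vp_0\lor\vp_1]_I=\{\ang{i,f}\mid i\in\{0,1\},\ f\in[\vp_i]_I\}$;
\item $[\vp\to\psi]_I=\{f\mid f\cdot g\in[\psi]_I\text{ for all }g\in[\vp]_I\}$;
\item $[\exists x\,\vp(x)]_I=\{\ang{a,f}\mid a\in\N,\ f\in[\vp(a)]_I\}$;
\item $[\forall x\,\vp(x)]_I$ is the set $R_I(\vp):=\{f\mid f\cdot a\in[\vp(a)]_I\text{ for all }a\in\N\}$ if this set meets $I$, and is $\emptyset$ otherwise.
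\end{itemize}
Let $\Th(I)$ be the set of sentences $\vp$ with $[\vp]_I\neq\emptyset$.
\end{definition}

Note that $[\neg\neg\vp]_I$ is $\BB$ if $\vp\in\Th(I)$, and $\emptyset$ otherwise.
Also, $\Th(\BB)$ is the set of true sentences, by induction on formulas and countable choice.

\begin{lemma}\label{lem:sound}
If $[\vp]_I\neq\emptyset$, then $[\vp]_I$ meets $I$.
The set $\Th(I)$ is a deductively closed extension of $\ha$.
\end{lemma}
\begin{proof}
The first claim is shown by induction, and only implication needs comment.
Let $[\vp\to\psi]_I\neq\emptyset$.
If $[\vp]_I=\emptyset$, then $[\vp\to\psi]_I=\BB$.
Otherwise $[\psi]_I$ is non-empty, so it contains some $h\in I$, and we take $\Lambda g.h$.

For the second claim, use a Hilbert system with induction in its equivalent form as a rule: from $\vp(0)$ and $\vp(x)\to\vp(x+1)$, infer $\vp(x)$.
Kleene's soundness proof assigns to each theorem $\vp(\ol{x})$ a computable map $\ol{a}\mapsto f_{\ol{a}}$.
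The same maps satisfy $f_{\ol{a}}\in[\vp(\ol{a})]_I$, and the verification changes only for the axiom and the rule for $\forall$.
The axiom $\forall x\,\vp\to\vp(t)$ is verified as usual, since $[\forall x\,\vp]_I\subseteq R_I(\vp)$.
For the rule which infers $\psi\to\forall x\,\vp$ from $\psi\to\vp(x)$, the usual computable realizer maps $[\psi]_I$ into $R_I(\vp)$.
If $[\psi]_I\neq\emptyset$, then it meets $I$, so $R_I(\vp)$ meets $I$ and equals $[\forall x\,\vp]_I$.
Thus $\Th(I)$ contains the closed theorems of $\ha$.
It is clearly closed under modus ponens.
\end{proof}

Again fix $n\geq1$.

\begin{lemma}\label{lem:mono}
Let $I$ be an ideal containing $0^{(n-1)}$.
\begin{enumerate}
\item Every prenex sentence in $\Th(I)$ is true. For $\vp(\ol{x})\in\Pi_{n+1}$, there is a procedure with oracle $0^{(n-1)}$ which computes an element of $[\vp(\ol{a})]_I$ from $\ol{a}$ whenever $\vp(\ol{a})$ is true.
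\item $\Th(I)$ contains $\DNE{\Sigma_n}$.
\item A sentence in $\U_{n+2}^{\df}\cap\Th(I)$ belongs to $\Th(J)$ for every ideal $J\supseteq I$. In particular, it is true.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Use induction on the prefix.
In a formula in $\Pi_{n+1}$, each existential quantifier is followed by a formula in $\Pi_{n-1}$, so a witness can be searched for with the oracle.
At a universal quantifier, abstraction gives a realizer computable in $0^{(n-1)}$, which belongs to $I$.

(2): Let $\sigma\in\Sigma_n$.
If $[\neg\neg\sigma(a)]_I\neq\emptyset$, then $\sigma(a)$ is true.
So the procedure in (1) gives a realizer of $\forall x\,(\neg\neg\sigma\to\sigma)$ in $I$.

(3): By (1), (2) and Theorem \ref{thm:FK}.\eqref{f:df}, a sentence in $\U_{n+1}^{\df}$ belongs to $\Th(I)$ if and only if it is true, and likewise for $J$.
We show by simultaneous induction on sentences that
\[
[\vp]_I\subseteq[\vp]_J\quad\text{for }\vp\in\U_{n+2}^{\df},
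\qquad
[\vp]_J\subseteq[\vp]_I\quad\text{for }\vp\in\E_{n+2}^{\df}.
\]
The cases of prime formulas, $\land$, $\to$ and $\exists$ are immediate from the definition.
If $\forall x\,\psi\in\U_{n+2}^{\df}$, then $R_I(\psi)\subseteq R_J(\psi)$, and the latter meets $J$ if the former meets $I$.
If $\forall x\,\psi\in\E_{n+2}^{\df}$, then $\forall x\,\psi$ and $\psi$ are in $\U_{n+1}^{\df}\subseteq\E_{n+2}^{\df}$, so $R_J(\psi)\subseteq R_I(\psi)$.
If moreover $[\forall x\,\psi]_J\neq\emptyset$, then $\forall x\,\psi$ is true and belongs to $\Th(I)$, so $[\forall x\,\psi]_I=R_I(\psi)$.
This completes the induction.
For the last assertion, take $J=\BB$.
\end{proof}

The next lemma combines Shoenfield's thickness strategy with the Friedberg--Muchnik strategy on a tree.
Both the method and results of this type are standard (see \cite{Soa87,Rob71}).
We give the proof because item (1) has to be verified in $\pa$.

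\begin{lemma}\label{lem:priority}
There are formulas $\eta(x,y)$ and $\zeta(e,y)$ in $\Sigma_n$, defining a set $H\subseteq\N^2$ and sets $A_e=\{y\mid\N\models\zeta(e,y)\}$, such that:
\begin{enumerate}
\item $\pa\vdash\exists z\,P_n(x,z)\lr\forall v\,\exists y\,(y>v\land\neg\eta(x,y))$;
\item no $A_e$ is computable in $C_e:=0^{(n-1)}\oplus H\oplus\bigoplus_{d\neq e}A_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $B_x=\{y\mid\forall z{<}y\,\neg P_n(x,z)\}$ are uniformly enumerable in $0^{(n-1)}$, and $B_x$ is finite if and only if $\exists z\,P_n(x,z)$.
We enumerate $H$ and the $A_e$ in stages, with oracle $0^{(n-1)}$, and let $\eta$ and $\zeta$ describe this enumeration.
Let $\Phi_i$ be the $i$-th Turing functional.

A node is a finite sequence of the symbols $\infty$ and $\mathrm{f}$.
A node $\alpha$ may have a parameter $m_\alpha$, and to initialize $\alpha$ is to cancel it.
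Stage $s$ starts by visiting the root, and ends at the latest on reaching a node of length $s$.
A visited node $\alpha$ of length $x=\ang{e,i}<s$ acts as follows.
\begin{itemize}
\item[(a)] If $m_\alpha$ is undefined, choose it larger than every number mentioned so far.
\item[(b)] Suppose that, for the current approximations, $m_\alpha\notin A_e$ and $\Phi_i^{C_e}(m_\alpha)=0$ within $s$ steps, and let $u$ be the least bound on the numbers queried. Suppose also that $(|\beta|,y)\in H$ whenever $\beta\infty\subseteq\alpha$ and $m_\beta\leq y\leq u$. Then put $m_\alpha$ into $A_e$, initialize all proper extensions of $\alpha$, and end the stage.
\item[(c)] Otherwise, check whether $B_x$ has grown since $\alpha$ last performed (c), or since the beginning if it never did. If so, put $(x,y)$ into $H$ for $m_\alpha\leq y\leq s$, initialize $\alpha\mathrm{f}$ and its extensions, and visit $\alpha\infty$. If not, visit $\alpha\mathrm{f}$.
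\end{itemize}

For each $x$, some node $\alpha_x$ of length $x$ is visited infinitely often and initialized finitely often.
This holds for the root.
Given $\alpha_x$, it acts under (b) at most once after its last initialization.
We may then take $\alpha_{x+1}$ to be $\alpha_x\infty$ if $B_x$ is infinite, and $\alpha_x\mathrm{f}$ otherwise.

If $B_x$ is infinite, then $\alpha_x$ puts almost all pairs $(x,y)$ into $H$.
If $B_x$ is finite, then each of the finitely many nodes of length $x$ puts in only finitely many.
The argument so far uses only induction on arithmetical statements, so it can be carried out in $\pa$.
This proves (1).

For (2), let $x=\ang{e,i}$ and $\alpha=\alpha_x$, and let $m$ be the final parameter of $\alpha$.
Suppose first that $\alpha$ never acts under (b) with $m$.
Then $m\notin A_e$.
Each $\beta$ with $\beta\infty\subseteq\alpha$ eventually enumerates every $(|\beta|,y)$ with $y$ at least its final parameter.
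So a computation $\Phi_i^{C_e}(m)=0$ would eventually satisfy the conditions in (b), and hence there is none.

Suppose next that $\alpha$ acts under (b) with $m$ and a bound $u$.
Then $m\in A_e$, and we check that the computation with value $0$ is preserved.
Since $\alpha$ is never initialized again, no proper initial segment of $\alpha$ acts under (b) again.
For the same reason, if $\beta\mathrm{f}\subseteq\alpha$, then $\beta$ enumerates nothing more and $\beta\infty$ is never visited again.
If $\beta\infty\subseteq\alpha$, then $\beta$ has already enumerated its pairs with $y\leq u$.
The remaining nodes other than $\alpha$ were initialized at this stage, so their later parameters exceed $u$.
In both cases, $A_e\neq\Phi_i^{C_e}$.
\end{proof}

\begin{theorem}\label{thm:real}
For each $k\geq3$, there is a semi-classical theory $T$ such that $\PNFT{(\U_j^{\dn})^{\df}}{\Pi_j^{\dn}}$ for all $j\leq k$, but $T\nvdash\neg\neg\DNE{\Sigma_{k-1}}$.
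\end{theorem}
\begin{proof}
Put $n=k-2$.
For $S\subseteq\N$, let $I_S$ be the ideal generated by $0^{(n-1)}$, $H$ and the sets $A_e$ with $e\in S$.
The formula
\[
D(e):\equiv\forall y\,\bigl(\zeta(e,y)\lor\zeta^\perp(e,y)\bigr)
\]
is in $\Pi_k$ and is provable in $\ha+\DNE{\Sigma_{k-1}}$.
By Lemmata \ref{lem:mono}.(1) and \ref{lem:priority}.(2),
\begin{equation}\label{eq:D}
D(e)\in\Th(I_S)\iff A_e\in I_S\iff e\in S.
\end{equation}

Consider the map sending $S$ to the set of G\"odel numbers of the sentences in $\U_k^{\df}\cap\Th(I_S)$.
It is monotone by Lemma \ref{lem:mono}.(3), so it has a fixed point $S$ by the Knaster--Tarski theorem.
Put $I=I_S$, and let $T$ be the set of sentences in $\Th(I)$ which are provable in $\pa$.
If $e$ is the G\"odel number of $\bot$, then $e\notin S$, so $\neg\neg D(e)\notin\Th(I)$ by \eqref{eq:D}.
Hence $T\nvdash\neg\neg\DNE{\Sigma_{k-1}}$ by Lemma \ref{lem:known}.\eqref{k:nn}.

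Since $T\vdash\DNE{\Sigma_n}$, the normal forms for $j<k$ exist by Theorem \ref{thm:FK}.\eqref{f:df}.
Let $\vp(\ol{x})\in\U_k^{\df}$.
Over $\pa$, it is equivalent to some $\forall u\,\exists z\,P_n(\ang{d,\ol{x},u},z)$, and hence, by Lemma \ref{lem:priority}.(1), to
\[
\psi(\ol{x}):\equiv\forall u\,\forall v\,\exists y\,\bigl(y>v\land\eta^\perp(\ang{d,\ol{x},u},y)\bigr)\in\Pi_k .
\]
If $\psi(\ol{a})$ is true, then $\psi(\ol{a})\in\Th(I)$, because $y$ can be found with the oracle $H$ and Lemma \ref{lem:mono}.(1) realizes the rest.
Let $t(\ol{x})$ be a term whose value at $\ol{a}$ is the G\"odel number of $\vp(\ol{a})$, and put
\[
\vp'(\ol{x}):\equiv\psi(\ol{x})\land D(t(\ol{x}))\in\Pi_k .
\]
Then $\pa\vdash\vp\lr\vp'$.
By \eqref{eq:D} and the choice of $S$, $D(t(\ol{a}))\in\Th(I)$ if and only if $\vp(\ol{a})\in\Th(I)$.
In that case $\vp(\ol{a})$ is true by Lemma \ref{lem:mono}.(3), so $\psi(\ol{a})\in\Th(I)$ as well.
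Therefore $[\neg\neg\vp(\ol{a})]_I=[\neg\neg\vp'(\ol{a})]_I$ for all $\ol{a}$.
Both directions of $\neg\neg\vp\lr\neg\neg\vp'$ are then realized by the identity, so its universal closure belongs to $T$.
\end{proof}

Table \ref{table} lists the five characterizations in \cite{FK21} which have a side condition.
Each says that a semi-classical theory containing $\mathrm{Q}_k$ proves $\mathrm{P}_k$ if and only if $\PNFT{\Gamma_j}{\Delta_j}$ for all $j\leq k$.
In the last three rows, $\mathrm{Q}_k$ adds nothing to $\ha$ for $k\leq2$, so the table covers every $k$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}
\hline
$\mathrm{P}_k$&$(\Gamma_k,\Delta_k)$&$\mathrm{Q}_k$&Is $\mathrm{Q}_k$ needed?\\
\hline\hline
$\DNE{\Sigma_k}+\DNS{\U_k}$&$(\E_k,\Sigma_k)$&$\LEM{\Pi_{k-1}}$&never (Thm.~\ref{thm:main})\\
\hline
$\DNE{\Sigma_k}$&$(\E_k^{\df},\Sigma_k)$&$\LEM{\Pi_{k-1}}$&never (Thm.~\ref{thm:main})\\
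\hline
$\DNE{\Sigma_{k-1}}$&$(\U_k^{\df},\Pi_k)$&$\LEM{\Pi_{k-2}}$&for $k\geq3$ (Rem.~\ref{rem:sharp})\\
\hline
$\DNE{\Sigma_{k-1}}+\DNS{\U_k}$&$(\U_k^{\dn},\Pi_k)$&$\LEM{\Pi_{k-2}}$&for $k\geq3$ (Rem.~\ref{rem:sharp})\\
\hline
$\neg\neg\DNE{\Sigma_{k-1}}$&$((\U_k^{\dn})^{\df},\Pi_k^{\dn})$&$\neg\neg\LEM{\Pi_{k-2}}$&for $k\geq3$ (Thm.~\ref{thm:real})\\
\hline
\end{tabular}
\caption{The side conditions in the characterization theorems}
\label{table}
\end{table}

\begin{remark}
We do not know whether, for $k\geq2$, item \eqref{m:4} of Theorem \ref{thm:main} implies the other items for theories which are not semi-classical.
By Corollary \ref{cor:diag} and Lemma \ref{lem:DNS}, it does for every theory proving $\neg\neg\DNE{\Sigma_{k-1}}$.
\end{remark}

\end{document}
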